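\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\rm TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Breuer-Major theorem in total variation: a short proof]{The Breuer-Major theorem in total variation: \\ a short proof under minimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the total variation bound of Nourdin, Nualart and Peccati in the Breuer-Major theorem, for a function $g$ of Hermite rank two such that $g$ and $g'$ have finite Gaussian moments of order four. The Malliavin-Stein error term is split into a divergence and a remainder, each of which can be handled by the Gaussian Poincar\'e inequality. The argument is finite-dimensional, and uses neither Gebelein's inequality, nor Meyer's inequalities, nor multiplier theorems.

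\smallskip
\noindent{\bf Keywords:} Breuer-Major theorem; Total variation; Poincar\'e inequality; Malliavin-Stein approach.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main findings}

Consider a stationary sequence $\{X_k : k\ge 0\}$ of jointly Gaussian random variables with mean zero and variance one, and write $\E[X_iX_j]=\rho(i-j)$. Let $\gamma$ be the standard Gaussian measure on $\R$, and let $H_0=1$, $H_{q+1}=xH_q-H_q'$ be the Hermite polynomials. The {\bf Hermite rank} of a nonzero function $g=\sum_{q\geq 0} c_qH_q\in L^2(\gamma)$ is the least $d$ with $c_d\neq 0$. We are interested in the random variables
\[
F_n:=\frac1{\sqrt n}\sum_{i=1}^n g(X_i),\qquad Y_n:=\frac{F_n}{\sigma_n},\qquad\text{where }\sigma_n^2:=\Var(F_n).
\]
Their Gaussian fluctuations are described by the following classical result \cite{BM}.

\begin{theorem}[\bf Breuer-Major]
If $g\in L^2(\gamma)$ has Hermite rank $d\ge1$ and $\sum_{k\in\Z}|\rho(k)|^d<\infty$, then $F_n$ converges in law to a centered Gaussian variable with variance
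\begin{equation}\label{e:sigma}
\sigma^2:=\sum_{q\ge d}q!\,c_q^2\sum_{k\in\Z}\rho(k)^q .
\end{equation}
\end{theorem}

\noindent{\bf Remark on notation.} The letter $N$ stands for a standard normal variable, and $\|\cdot\|_p$ for the norm of either $L^p(\Omega)$ or $L^p(\gamma)$. The {\bf total variation distance} is $\dtv(Y,N):=\sup_A|\mathbb P(Y\in A)-\mathbb P(N\in A)|$, with $A$ ranging over Borel sets. The space $\DD^{k,p}(\R,\gamma)$ is the closure of the polynomials for the norm $(\sum_{j=0}^k\|g^{(j)}\|_p^p)^{1/p}$. For fixed $n$ and $p\geq 1$, we abbreviate
\begin{equation}\label{e:S}
\rho_{ij}:=\E[X_iX_j],\qquad S_p:=\max_{1\le i\le n}\sum_{j=1}^n|\rho_{ij}|^p\le\sum_{|k|\le n}|\rho(k)|^p .
\end{equation}

Convergence in total variation requires some regularity of $g$, since $F_n$ may otherwise be discrete. Nourdin, Nualart and Peccati \cite[Theorem 1.2]{NNP} obtained the following rate with a single weak derivative. The purpose of this note is to give a simpler proof of their result.

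\begin{theorem}\label{thm1}
Let $g\in\DD^{1,4}(\R,\gamma)$ have Hermite rank $2$, let $\sum_{k\in\Z}\rho(k)^2<\infty$, and let the quantity $\sigma^2$ in \eqref{e:sigma} be positive. Then, for some constant $C$ not depending on $n$,
\begin{equation}\label{e:main}
\dtv(Y_n,N)\le Cn^{-\frac12}\Bigg(\sum_{|k|\le n}|\rho(k)|\Bigg)^{\frac12}+Cn^{-\frac12}\Bigg(\sum_{|k|\le n}|\rho(k)|^{\frac43}\Bigg)^{\frac32},\qquad n\ge1 .
\end{equation}
\end{theorem}

The idea is as follows. Stein's method reduces the problem to bounding the variance of a sum $\Gamma=\sum_i g'(X_i)B_i$, where each $B_i$ is a centered sum that is smoother than $g'$. Applying the Poincar\'e inequality to $\Gamma$ would bring in $g''$. Instead, we write $g'=xf-f'$, where $f$ has one more derivative than $g'$. This gives an explicit identity
\[
\Gamma=\delta(v)+\Psi ,
\]
in which $\delta$ is the Gaussian divergence, and both $v$ and $\Psi$ can be differentiated once at no cost. The cancellations inside $B_i$ are captured by the Poincar\'e inequality in $L^4$. All the other moments involving four Gaussian variables are bounded simply by H\"older's inequality.

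\subsection{Comparison with existing results}

\begin{itemize}
\item[\bf (1)] Nualart and Zhou \cite{NZ} proved \eqref{e:main} for $g\in\DD^{4,4}(\R,\gamma)$, as well as a sharper rate for $g\in\DD^{6,8}(\R,\gamma)$. We borrow from them the shift operator $T$, the resulting representation of $F_n$ as a divergence, and the identity \eqref{e:commute}. They derive the smoothing property of $T$ from Meyer's inequalities; Lemma \ref{l:shift} proves the case we need by one integration by parts.

\item[\bf (2)] Kuzgun and Nualart \cite{KN} proved \eqref{e:main} when $\sum_q|c_q|H_q\in\DD^{1,4}(\R,\gamma)$. Nourdin, Peccati and Yang \cite{NPY} brought Gebelein's inequality to the problem, and obtained the rate $n^{-1/2}\sum_{|k|\le n}|\rho(k)|$ for even $g\in\DD^{1,4}(\R,\gamma)$. Angst, Dalmao and Poly \cite{ADP} showed that $g\in\DD^{1,2}(\R,\gamma)$ suffices for convergence in total variation, for any Hermite rank but without a rate.

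\item[\bf (3)] The closest work is \cite{NNP}, which contains the only earlier proof of Theorem \ref{thm1} known to us. We share with it the Stein bound and the use of inequality \eqref{e:div}. There, \eqref{e:div} is applied to the field $-DL^{-1}\Gamma$, where $L$ is the Ornstein-Uhlenbeck generator. This produces derivatives of $g$ up to order three. They are removed, case by case, with the multiplier theorem, Meyer's inequalities, new $L^p$ estimates for $L^{-1}$ acting on products, and an $L^p$ version of Gebelein's inequality. The resulting sums are then treated with inequalities of Brascamp-Lieb type. Our choice of the field $v$ makes these steps unnecessary.

\item[\bf (4)] The principle that the variance of a Gaussian divergence plus a remainder is controlled by first derivatives alone is not new. For example, Bellec and Zhang \cite{BZ} exploit it in high-dimensional statistics.
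\end{itemize}

\subsection{Plan}
Section 2 collects the tools. Apart from elementary properties of Hermite polynomials and Gaussian integration by parts, only two results are quoted without proof: the Gaussian Poincar\'e inequality and the standard bound on the solution of Stein's equation. Theorem \ref{thm1} is proved in Section 3.

\section{Preliminaries}

We fix $n$, and let all indices run over $\{1,\dots,n\}$. Let $e_1,\dots,e_n\in\R^n$ be the columns of the symmetric square root of the matrix $(\rho_{ij})$, so that $\langle e_i,e_j\rangle=\rho_{ij}$. We may assume that $X_i=\langle e_i,Z\rangle$, where $Z$ is a standard Gaussian vector of $\R^n$. The Euclidean norms of $\R^n$ and of $\R^n\otimes\R^n$ are both written $|\cdot|$.

\subsection{Malliavin calculus in finite dimension}

For a function $G$ of $Z$, let $DG$ be its gradient. For a vector field $v=(v_k)$ whose components are polynomials in $Z$, set
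\[
Dv:=(\partial_lv_k)_{k,l},\qquad \delta(v):=\langle Z,v\rangle-\sum_k\partial_kv_k .
\]
The definition of $\delta$ and Gaussian integration by parts give, respectively,
\begin{equation}\label{e:rules}
G\,\delta(v)=\delta(Gv)+\langle DG,v\rangle,\qquad \E[G\,\delta(v)]=\E\langle DG,v\rangle .
\end{equation}
The second formula holds for all $G$ of class $C^1$ such that $G$ and $DG$ grow at most polynomially. For such $G$, the {\bf Poincar\'e inequality} (see \cite[Theorem 3.20]{BLM}) states that
\begin{equation}\label{e:poincare}
\Var(G)\le\E|DG|^2 .
\end{equation}
The next two consequences are well known (see \cite{NNP} and \cite{NPR}); we include their proofs.

\begin{lemma}
For every polynomial vector field $v$ and every centered polynomial $G$,
\begin{align}
\E[\delta(v)^2]&\le|\E v|^2+2\,\E|Dv|^2,\label{e:div}\\
\|G\|_4^2&\le5\,\big\||DG|^2\big\|_2 .\label{e:L4}
\end{align}
\end{lemma}

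\begin{proof}
Since $\partial_k\delta(v)=v_k+\delta(\partial_kv)$, two integrations by parts yield
\[
\E[\delta(v)^2]=\sum_k\E[v_k\,\partial_k\delta(v)]=\E|v|^2+\sum_{k,l}\E[\partial_lv_k\,\partial_kv_l]\le\E|v|^2+\E|Dv|^2 .
\]
Applying \eqref{e:poincare} to each $v_k$ gives $\E|v|^2\le|\E v|^2+\E|Dv|^2$, whence \eqref{e:div}. Next, put $a=\|G\|_4^2$ and $b=\||DG|^2\|_2$. By \eqref{e:poincare} and Cauchy-Schwarz,
\[
a^2=\Var(G^2)+(\E G^2)^2\le4\,\E[G^2|DG|^2]+(\E|DG|^2)^2\le4ab+b^2 ,
\]
so that $a\le(2+\sqrt5)b\le 5b$.
\end{proof}

\subsection{The shift operator}

Let $T$ be the linear map defined on polynomials centered under $\gamma$ by $TH_q=H_{q-1}$, $q\ge1$. If $Q=TP$, then $P=xQ-Q'$ by the recursion for $H_q$. As $|e_i|=1$, this means that
\begin{equation}\label{e:rep}
P(X_i)=\delta\big((TP)(X_i)\,e_i\big).
\end{equation}
The operator $T$ gains one derivative. We prove this in the way one usually proves Hardy's inequality.

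\begin{lemma}\label{l:shift}
If $P$ is a centered polynomial and $Q=TP$, then $\|Q'\|_4\le\frac73\|P\|_4$ and $\|Q\|_4\le7\|P\|_4$.
\end{lemma}

\begin{proof}
Multiply $P=xQ-Q'$ by $(xQ)^3$. Since $\int x^3(Q^4)'\,d\gamma=\int(x^4-3x^2)Q^4\,d\gamma$, we get
\[
\int P\,(xQ)^3\,d\gamma=\int x^4Q^4\,d\gamma-\frac14\int x^3(Q^4)'\,d\gamma=\frac34\int(x^4+x^2)Q^4\,d\gamma\ge\frac34\|xQ\|_4^4 .
\]
By H\"older's inequality, $\|xQ\|_4\le\frac43\|P\|_4$, and the first bound follows from $Q'=xQ-P$. Moreover, $\int Q\,d\gamma=\int xP\,d\gamma$, both sides being the coefficient of $H_1$ in $P$. Hence \eqref{e:L4}, in dimension one, gives $\|Q\|_4\le\|P\|_2+\sqrt5\,\|Q'\|_4\le7\|P\|_4$.
\end{proof}

\subsection{Stein's method}

For every continuous $h:\R\to[0,1]$, there is a bounded $\varphi\in C^1(\R)$ such that $\varphi'(x)-x\varphi(x)=h(x)-\E h(N)$ and $\|\varphi'\|_\infty\le2$; see \cite[Theorem 3.3.1]{NP}. Also, by the regularity of Borel measures, $\dtv(Y,N)$ is the supremum of $|\E h(Y)-\E h(N)|$ over all such $h$. In particular, $\dtv(\cdot,N)$ is lower semicontinuous for convergence in law. The following is the usual Malliavin-Stein bound \cite{NP,NZ}.

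\begin{proposition}\label{p:stein}
Let $u$ be a polynomial vector field and $F=\delta(u)$. If $\tau^2:=\E F^2>0$, then
\[
\dtv(F/\tau,N)\le2\tau^{-2}\sqrt{\Var\langle DF,u\rangle}.
\]
\end{proposition}

\begin{proof}
By \eqref{e:rules}, $\E h(F/\tau)-\E h(N)=\E\big[\varphi'(F/\tau)\,(1-\tau^{-2}\langle DF,u\rangle)\big]$ and $\E\langle DF,u\rangle=\tau^2$. It remains to apply Cauchy-Schwarz.
\end{proof}

\subsection{Three second moment bounds}

\begin{lemma}\label{l:sums}
If $\xi_i$ and $\xi_{ij}$ are random variables whose $L^2$ norms are at most $K$, then
\begin{gather*}
\text{\rm(a)}\ \ \E\Big|\sum_i\xi_ie_i\Big|^2\le K^2nS_1,\qquad\qquad
\text{\rm(b)}\ \ \E\Big|\sum_i\xi_i\,e_i\otimes e_i\Big|^2\le K^2nS_2,\\
\text{\rm(c)}\ \ \E\Big|\sum_{i,j}\xi_{ij}\rho_{ij}\,e_i\otimes e_j\Big|^2\le K^2nS_{4/3}^3 .
\end{gather*}
\end{lemma}

\begin{proof}
Expand the squares, and bound the expectation of each product of two $\xi$'s by $K^2$ in absolute value. In (a) and (b) we are left with $\sum_{i,j}|\rho_{ij}|\le nS_1$ and $\sum_{i,j}\rho_{ij}^2\le nS_2$. In (c), two applications of Cauchy-Schwarz give
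\begin{align*}
\sum_{i,j,k,l}|\rho_{ij}\rho_{kl}\rho_{ik}\rho_{jl}|=\sum_{i,l}\Big(\sum_j|\rho_{ij}\rho_{jl}|\Big)^2
&\le\sum_{i,l}\Big(\sum_j|\rho_{ij}\rho_{jl}|^{\frac23}\Big)\Big(\sum_j|\rho_{ij}\rho_{jl}|^{\frac43}\Big)\\
&\le S_{4/3}\sum_{i,j,l}|\rho_{ij}\rho_{jl}|^{\frac43}\le nS_{4/3}^3 .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section, $C$ denotes an absolute constant, not necessarily the same at each occurrence. We shall prove that, whenever $g\in\DD^{1,4}(\R,\gamma)$ satisfies $c_0=c_1=0$ and $\sigma_n>0$,
\begin{equation}\label{e:goal}
\dtv(Y_n,N)\le\frac{C\,\|g'\|_4^2}{\sigma_n^2\sqrt n}\Big(S_2\,S_1^{1/2}+S_{4/3}^{3/2}\Big).
\end{equation}

\medskip
\underline{\it Step 1: Reduction to polynomials}. Choose polynomials converging to $g$ in $\DD^{1,4}(\R,\gamma)$. Their coefficients along $H_0$ and $H_1$ tend to zero, so we may delete these two terms. For fixed $n$, the corresponding sums converge to $F_n$ in $L^2(\Omega)$. Thus the right-hand side of \eqref{e:goal} passes to the limit, while the left-hand side is lower semicontinuous. We may therefore assume that $g$ is a polynomial and, by homogeneity, that $\|g'\|_4=1$.

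Since $c_0=c_1=0$, the polynomials $g$, $g'$ and $Tg$ are centered. Define
\[
g_1:=Tg,\qquad g_2:=Tg_1,\qquad f:=T(g').
\]
Comparing the coefficients of $H_{q-2}$, with the help of $H_q'=qH_{q-1}$, shows that
\begin{equation}\label{e:commute}
g_1'=f-g_2 .
\end{equation}
We have $\|g\|_4\le\sqrt5$ by \eqref{e:L4}. Lemma \ref{l:shift}, applied to $g$, $g_1$ and $g'$, together with $g_1''=f'-g_2'$, then yields
\begin{equation}\label{e:norms}
\|f\|_4+\|f'\|_4+\|g_1'\|_4+\|g_1''\|_4+\|g_2\|_4\le C .
\end{equation}

\medskip
\underline{\it Step 2: The decomposition}. By \eqref{e:rep}, $F_n=\delta(u)$ with $u=n^{-1/2}\sum_jg_1(X_j)e_j$. Proposition \ref{p:stein} gives
\begin{equation}\label{e:stein}
\dtv(Y_n,N)\le\frac{2\sqrt{\Var(\Gamma)}}{n\sigma_n^2},\qquad\text{where}\quad\Gamma:=\sum_ig'(X_i)B_i,\quad B_i:=\sum_j\rho_{ij}\,g_1(X_j).
\end{equation}
Note that $DB_i=\sum_j\rho_{ij}g_1'(X_j)e_j$. We now use \eqref{e:rep} again, in the form $g'(X_i)=\delta(f(X_i)e_i)$, and move $B_i$ inside the divergence by means of \eqref{e:rules}. This gives the key identity
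\[
\Gamma=\delta(v)+\Psi,\qquad v:=\sum_if(X_i)B_i\,e_i,\qquad\Psi:=\sum_{i,j}\rho_{ij}^2\,f(X_i)g_1'(X_j).
\]
By \eqref{e:div} and \eqref{e:poincare},
\begin{equation}\label{e:three}
\Var(\Gamma)\le2\,|\E v|^2+4\,\E|Dv|^2+2\,\E|D\Psi|^2 .
\end{equation}

\medskip
\underline{\it Step 3: Estimating $|\E v|^2$ and $\E|D\Psi|^2$}. Since $g_1(X_j)=\delta(g_2(X_j)e_j)$, integration by parts gives $\E[f(X_i)g_1(X_j)]=\rho_{ij}\,\E[f'(X_i)g_2(X_j)]$. Hence
\begin{align*}
\E v&=\sum_i\Big(\sum_j\rho_{ij}^2\,\E[f'(X_i)g_2(X_j)]\Big)e_i ,\\
D\Psi&=\sum_i\Big(\sum_j\rho_{ij}^2\,\big[f'(X_i)g_1'(X_j)+f(X_j)g_1''(X_i)\big]\Big)e_i .
\end{align*}
In both lines, \eqref{e:norms} and H\"older's inequality show that the coefficient of $e_i$ has $L^2$ norm at most $CS_2$. By Lemma \ref{l:sums}(a),
\begin{equation}\label{e:first}
|\E v|^2+\E|D\Psi|^2\le CnS_1S_2^2 .
\end{equation}

\medskip
\underline{\it Step 4: Estimating $\E|Dv|^2$}. As $B_i$ is centered, \eqref{e:L4} and \eqref{e:norms} imply
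\[
\|B_i\|_4^2\le5\,\Big\|\sum_{j,k}\rho_{ij}\rho_{ik}\rho_{jk}\,g_1'(X_j)g_1'(X_k)\Big\|_2\le C\sum_j|\rho_{ij}|\sum_k|\rho_{ik}\rho_{jk}|\le CS_1S_2 ,
\]
where the sum over $k$ was bounded by Cauchy-Schwarz. Now
\[
Dv=\sum_if'(X_i)B_i\;e_i\otimes e_i+\sum_{i,j}f(X_i)g_1'(X_j)\,\rho_{ij}\;e_i\otimes e_j .
\]
By H\"older's inequality, $\|f'(X_i)B_i\|_2^2\le CS_1S_2$ and $\|f(X_i)g_1'(X_j)\|_2\le C$. Parts (b) and (c) of Lemma \ref{l:sums} therefore give
\begin{equation}\label{e:second}
\E|Dv|^2\le CnS_1S_2^2+CnS_{4/3}^3 .
\end{equation}

\medskip
\underline{\it Step 5: End of the proof}. Combining \eqref{e:stein}--\eqref{e:second} proves \eqref{e:goal}. Finally, let $g$ be as in Theorem \ref{thm1}. Since $\E[H_p(X_i)H_q(X_j)]$ equals $q!\,\rho_{ij}^q$ if $p=q$ and vanishes otherwise, we have for every $n\geq1$
\[
\sigma_n^2=\sum_{q\ge2}\frac{c_q^2}{n}\,\E\Big[\Big(\sum_iH_q(X_i)\Big)^2\Big]\ge\frac{2c_2^2}{n}\sum_{i,j}\rho_{ij}^2\ge2c_2^2>0 .
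\]
Moreover $S_2\le\sum_{k\in\Z}\rho(k)^2<\infty$. In view of \eqref{e:S}, the bound \eqref{e:goal} implies \eqref{e:main}. \qed

\begin{remark}
Stationarity plays no role in Steps 1--4. Thus \eqref{e:goal} holds, with the same absolute constant, for every centered Gaussian vector $(X_1,\dots,X_n)$ with unit variances and every $g\in\DD^{1,4}(\R,\gamma)$ of Hermite rank at least two, provided that $\sigma_n>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADP} J. Angst, F. Dalmao and G. Poly (2023). A total variation version of Breuer--Major central limit theorem under $\DD^{1,2}$ assumption. arXiv:2309.06265.

\bibitem{BZ} P. C. Bellec and C.-H. Zhang (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. {\it Ann. Statist.} {\bf 49}; arXiv:1811.04121.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart (2013). {\it Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

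\bibitem{BM} P. Breuer and P. Major (1983). Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem{KN} S. Kuzgun and D. Nualart (2019). Rate of convergence in the Breuer-Major theorem via chaos expansions. {\it Stoch. Anal. Appl.} {\bf 37}, 1057--1091.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2021). The Breuer-Major theorem in total variation: improved rates under minimal regularity. {\it Stochastic Process. Appl.} {\bf 131}, 1--20; arXiv:1907.05230.

\bibitem{NP} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. {\it J. Funct. Anal.} {\bf 257}, 593--609.

\bibitem{NPY} I. Nourdin, G. Peccati and X. Yang (2019). Berry-Esseen bounds in the Breuer-Major CLT and Gebelein's inequality. {\it Electron. Commun. Probab.} {\bf 24}, no. 34.

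\bibitem{NZ} D. Nualart and H. Zhou (2021). Total variation estimates in the Breuer-Major theorem. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 57}, 740--777; arXiv:1807.09707.

\end{thebibliography}

\end{document}
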